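# A local converse theorem for split SO(2l) with twists of bounded depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazeltine and Liu proved that a generic representation π of split SO_{2l}(F) is determined, up to the outer automorphism, by its γ-factors twisted by all generic representations of GL_r(F), r ≤ l. We show that supercuspidal twists of depth less than d(π) + 1/l suffice, where d(π) is the Moy–Prasad depth of π. This holds in every residual characteristic, and the precise bound we obtain cannot be lowered in general. The proof rests on a corresponding theorem for GL_n. We also show that the Luo–Stevens depth conjecture for GL_n is false as stated, and prove a corrected form.

## 1. Introduction

Let F be a finite extension of ℚ_p with residue field of size q, and let l ≥ 2. Write c for the outer automorphism of split SO_{2l}(F) induced by O_{2l}(F), and d(·) for depth.

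We use Shahidi's γ-factors. By [Ka], they differ from the Rankin–Selberg factors of [HL] only by terms depending on the twist, on ψ and on the central character. A generic representation π of SO_{2l}(F) has a functorial lift to GL_{2l}(F). We write φ_π for the corresponding semisimple representation of the Weil group W_F (see §2).

### Previous results

Let π, π′ be irreducible representations of SO_{2l}(F), generic for the same character. Consider the identity

$$\gamma(s,\pi\times\tau,\psi)=\gamma(s,\pi'\times\tau,\psi).\tag{1}$$

* Hazeltine–Liu [HL], and independently Haan–Kim–Kwon [HKK], proved that π′ ≅ π or π′ ≅ c·π if the central characters agree and (1) holds for all generic τ of GL_r(F), r ≤ l.
* Adrian–Stevens [AS], working with p odd, removed the hypothesis on central characters. For p > l they showed that the bound r ≤ l is optimal, and that r ≤ l−1 suffices if l is odd and π, π′ are supercuspidal.
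* For GL_n, twists with r ≤ n/2 suffice (Jacquet–Liu [JL], Chai [Ch]). For representations of depth d, the best general bound I know on the depth of the twists is **2d**. It comes from stability of ε-factors ([DH]; see [LS, §1]), and it passes to SO_{2l} through the lift.
* Luo–Stevens [LS, Conjecture 1.3] conjectured that twists of depth at most d suffice for supercuspidal representations of GL_n(F) with the same central character. This was known for depth zero, simple and middle supercuspidals [LS], and, under restrictions on p and q, for k-middle supercuspidals [AHL].

### New results

For an integer R ≥ 1, let 𝒟_R be the set of rational numbers δ ≥ 0 whose denominator e satisfies

$$e\le R\quad(\text{if }q\ge3),\qquad\qquad e=R\ \text{ or }\ 2e\le R\quad(\text{if }q=2).$$

For q ≥ 3, this is exactly the set of depths of supercuspidal representations of the groups GL_r(F), r ≤ R. Let ⌈d⌉_R be the least element of 𝒟_R that is at least d. Since 𝒟_R contains all non-negative multiples of 1/R,

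$$d\le \lceil d\rceil_R<d+1/R .$$

**Theorem A.** *Let π, π′ be irreducible representations of split SO_{2l}(F), generic for the same character. Put d = d(φ_π).*

1. *We have d ≤ d(π).*
2. *Suppose (1) holds for all supercuspidal τ of GL_r(F) with r ≤ l and d(τ) ≤ ⌈d⌉_l. Then π′ ≅ π or π′ ≅ c·π.*
3. *If p and l are odd and π is supercuspidal, it suffices to take r ≤ l−1 and d(τ) ≤ ⌈d⌉_{l−1}.*

Nothing is assumed about the depth or central character of π′. Up to unramified twists, which only shift s, finitely many τ are involved.

Part 2 is the main result. Part 1 converts it into a bound in terms of π itself for every p; for depth preservation when p is large, see [Oi]. Part 3 adds a depth bound to the theorem of Adrian–Stevens and extends it from p > l to all odd p.

**Theorem B.** *Let Π, Π′ be irreducible generic representations of GL_n(F), n ≥ 2, with the same central character. Put R = ⌊n/2⌋. If γ(s,Π×τ,ψ) = γ(s,Π′×τ,ψ) for all supercuspidal τ of GL_r(F) with r ≤ R and d(τ) ≤ ⌈d(Π)⌉_R, then Π ≅ Π′.*

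**Theorem C** (sharpness).

1. *Let δ > 0 have denominator at most l. For every F there are generic π, π′ of SO_{2l}(F) with d(π) = d(φ_π) = δ and π′ ≇ π, c·π, such that (1) holds for every supercuspidal τ of depth different from δ.*
2. *Let p > n ≥ 3, and let k be an integer with kn ≥ 4. There are non-isomorphic supercuspidal representations of GL_n(F) of depth k − 1/n, with the same central character, whose γ-factors agree for all supercuspidal twists with r ≤ n−2 and d(τ) < k.*
3. *Let l ≥ 4, p > 2l−2, and let k ≥ 1 be an integer. There are generic π, π′ of SO_{2l}(F) with d(φ_π) = k − 1/(2l−2) and π′ ≇ π, c·π, such that (1) holds for all supercuspidal τ with r ≤ l and d(τ) < k = ⌈d(φ_π)⌉_l.*

In parts 1 and 3, π and π′ are generic for the same character. So in Theorem A(2) the twists of top depth cannot in general be omitted, and ⌈d⌉_l cannot be replaced by d. Part 1 with δ = 1/l shows that the bound r ≤ l is optimal for every p.

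Part 2 disproves the Luo–Stevens conjecture. On the other hand, the denominator e of the depth of a supercuspidal representation of GL_n(F) divides n. Hence **Theorem B proves their conjecture whenever e ≠ n**, except in the case q = 2, e = n/3, which I do not settle in general.

The main step is Proposition 4.1, which shows that twists of bounded depth determine twists of all depths. We then apply the converse theorems of [JL] and [HL].

## 2. Notation and quoted results

Let 𝔬, 𝔭, ϖ be as usual, and extend the valuation with val ϖ = 1 to F̄. We only compare parameters with the same dimension and determinant, so the choice of ψ is immaterial. We take ψ trivial on 𝔭 and non-trivial on 𝔬.

### 2.1. Parameters

For an irreducible representation τ of GL_r(F), let φ_τ be the sum of the Langlands parameters of its supercuspidal support. A generic τ is determined by φ_τ. The correspondence matches γ-factors of pairs, and matches central characters with determinants.

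An irreducible representation φ of W_F has *slope* sw(φ)/dim φ, where sw is the Swan conductor. For semisimple φ, the depth d(φ) is the largest slope of a constituent. Parabolic induction preserves depth [MP], and d(φ_τ) = d(τ) [ABPS].

The slopes of a tensor product of two irreducibles are at most the larger of their two slopes, with equality if those slopes differ. Every rational δ ≥ 0 with denominator e is the depth of a supercuspidal representation of GL_e(F) [BK].

Let m_φ(σ) be the multiplicity of an irreducible σ in φ. The definition γ(s,φ,ψ) = ε(s,φ,ψ)L(1−s,φ^∨)/L(s,φ) gives

$$\gamma(s,\varphi,\psi)\sim C\,q^{-s\cdot\operatorname{sw}(\varphi)}\quad(s\to+\infty),\qquad C\neq0,\tag{2}$$

$$\operatorname{ord}_{s=0}\gamma(s,\varphi\otimes\sigma^\vee,\psi)=m_\varphi(\sigma)-m_\varphi(\sigma|\cdot|).\tag{3}$$

### 2.2. Rankin–Selberg integrals

In GL_n(F), let B = TU be the upper triangular Borel subgroup and Z the centre. Let P be the mirabolic subgroup, consisting of matrices with last row (0,…,0,1), and put Q = ZP. Embed GL_r in the upper left corner, and put

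$$\alpha_r=\begin{pmatrix}0&I_{n-r}\\ I_r&0\end{pmatrix}\qquad(0\le r<n).$$

Let Π and τ be generic representations of GL_n(F) and GL_r(F), with 1 ≤ r < n. For W ∈ 𝒲(Π,ψ) and W_τ ∈ 𝒲(τ,ψ⁻¹), set

$$\Psi(s,W,W_\tau)=\int_{U_r\backslash \mathrm{GL}_r}\int W\begin{pmatrix}h&&\\x&I_{n-r-1}&\\&&1\end{pmatrix}W_\tau(h)\,|\det h|^{s-\frac{n-r}2}\,dx\,dh,$$

$$\widetilde\Psi(s,W,W_\tau)=\int_{U_r\backslash \mathrm{GL}_r}W(\alpha_rh)\,W_\tau(h)\,|\det h|^{s-1+\frac{n-r}2}\,dh .$$

These converge in a right and a left half-plane respectively, and are rational in q^{−s}. The functional equation [JPSS, Theorem 2.7] reads

$$\widetilde\Psi(s,W,W_\tau)=\omega_\tau(-1)^{n-1}\gamma(s,\Pi\times\tau,\psi)\,\Psi(s,W,W_\tau).\tag{4}$$

Note that Ψ depends only on W|_P.

We use *completeness of Whittaker functions* ([JaS, Lemma 3.2], [Chen, Corollary 2.1]). Let f be a smooth function on GL_r(F) with f(uh) = ψ(u)f(h) for u ∈ U_r. Suppose that, for every irreducible generic τ and every W_τ, the integral of f·W_τ·|det|^s over U_r∖GL_r converges absolutely and vanishes in a half-plane. Then f = 0.

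### 2.3. The lift

All generic characters of SO_{2l}(F) are conjugate under diagonal similitudes. Such conjugation preserves depth, γ-factors and O_{2l}(F)-conjugacy, so we may choose the generic character freely.

We use [CKPSS, Proposition 7.2 and Theorem 7.3], [He2] and multiplicativity in the following form. To each irreducible generic π is attached a semisimple self-dual representation φ_π of W_F, of dimension 2l and determinant 1, such that

$$\gamma(s,\pi\times\tau,\psi)=\gamma(s,\varphi_\pi\otimes\varphi_\tau,\psi)$$

for all generic τ of all GL_r(F). If π is supercuspidal, φ_π is a sum of distinct irreducible orthogonal representations. If π has supercuspidal support τ_1⊗…⊗τ_t⊗π_0, then

$$\varphi_\pi=\varphi_{\pi_0}\oplus\bigoplus_i(\varphi_{\tau_i}\oplus\varphi_{\tau_i}^\vee).\tag{5}$$

## 3. Whittaker vectors and strata

Let G be a split reductive group over F with a pinning (B = TU, {x_α}). Denote also by ψ the character of U obtained by applying ψ to the sum of the simple root coordinates.

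For x in the standard apartment, the Moy–Prasad group G_{x,t} is generated by T_t and the elements x_α(a) with val a + α(x) ≥ t. The group G_{x,t+} is defined by strict inequalities.

Given δ ≥ 0, fix a point y with

$$\alpha(y)=\delta\quad\text{for every simple root }\alpha,$$

and write G_t = G_{y,t}. We use the following standard facts.

* The group G_0 normalizes G_t and G_{t+}, and [G_{0+}, G_δ] ⊂ G_{δ+}.
* The group I = G_{0+}(B∩G_0) is an Iwahori subgroup, and G = ⋃_w BwI, where w runs over the Weyl group.
* The groups I and G_{t+} have Iwahori decompositions with respect to parabolic subgroups containing T.

The first lemma produces a Howe vector whose level is exactly δ.

**Lemma 3.1.** *Let σ be an irreducible representation of G of depth at most δ, with a ψ-Whittaker functional λ ≠ 0. There is a vector v fixed by G_{δ+}, on which U∩G_0 acts by ψ, with λ(v) = 1.*

*Proof.* The space of σ is spanned by vectors fixed by groups G_{x,δ+}, with x in the building. Every point of the building is U-conjugate to a point of the standard apartment. So there are x in the apartment and v fixed by G_{x,δ+} with λ(v) = 1.

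Then ψ is trivial on U∩G_{x,δ+}. Since ψ is non-trivial on 𝔬, this forces α(x) ≤ δ = α(y) for every simple root α. Hence α(x) ≤ α(y) for all positive roots. It follows that B⁻∩G_{δ+} ⊂ G_{x,δ+}, where B⁻ is the opposite Borel subgroup.

The average of v over G_{δ+} = (U∩G_{δ+})(B⁻∩G_{δ+}) therefore equals its average over U∩G_{δ+}. Since ψ is trivial on that group, averaging does not change λ(v). Finally, average against ψ⁻¹ over U∩G_0, which normalizes G_{δ+}. ∎

For GL_n and t > 0 we have G_{x,t} = 1 + 𝔤_{x,t}. For x in the standard apartment,

$$\mathfrak g_{x,t}=\{X:\operatorname{val}X_{ij}+x_i-x_j\ge t\}.$$

Our point y satisfies y_i − y_j = (j−i)δ.

**Lemma 3.2.** *Let G = GL_n(F), and let W be the Whittaker function of a vector as in Lemma 3.1. Then W|_P is supported on U(P∩G_{δ+}), where it is given by W(uk) = ψ(u). In particular W|_P does not depend on σ.*

*Proof.* Suppose g ∈ GL_j(F), with 1 ≤ j < n, and W(g) ≠ 0. Let i ≤ j and val t ≥ −(j+1−i)δ, so that u = 1 + tE_{i,j+1} lies in U∩G_0. Computing W(gu) = W((gug⁻¹)g) in two ways gives

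$$\psi\big(t\,(g-1)_{ji}\big)=1.$$

As this holds for all such t, we get val (g−1)_{ji} > (j+1−i)δ.

Let k be the matrix obtained from the identity by replacing row j with row j of g. We have shown that k ∈ P∩G_{δ+}. Moreover gk⁻¹ ∈ U·GL_{j−1}(F) and W(gk⁻¹) ≠ 0. Since P = U·GL_{n−1}(F), descending induction on j proves the lemma. ∎

Now let δ > 0 be rational. Call β, β′ ∈ F̄ *δ-equivalent* if val(β − gβ′) > −δ for some g ∈ Gal(F̄/F).

For b ∈ 𝔤_{x,−δ}, the formula ψ_b(1+X) = ψ(tr bX) defines a character of G_{x,δ}/G_{x,δ+}. We say that a representation *contains* (x,b) if it contains this character. The next lemma is a form of the theory of split strata [BK].

**Lemma 3.3.** *Let τ be an irreducible representation of GL_N(F) containing (x,b). Suppose each δ-equivalence class contains at most R eigenvalues of b, counted with multiplicity. Then each member of the supercuspidal support of τ has depth at most δ and is a representation of some GL_r(F) with r ≤ R.*

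*Proof.* The j-th coefficient of the characteristic polynomial of b has valuation at least −jδ. Its class modulo elements of larger valuation depends only on the coset b + 𝔤_{x,(−δ)+}. Scale b by an element of F̄ of valuation δ and reduce its characteristic polynomial. This shows that the multiset sp(b) of eigenvalues modulo {val > −δ} depends only on that coset.

*If an irreducible representation contains (x,b) and (x′,b′), then sp(b) = sp(b′).* Indeed, some translate of a ψ_{b′}-eigenvector has non-zero projection to the ψ_b-eigenspace. After conjugating (x′,b′), the two characters therefore agree on G_{x,δ}∩G_{x′,δ}. By duality of lattices,

$$b-b'\in\mathfrak g_{x,(-\delta)+}+\mathfrak g_{x',(-\delta)+}.$$

So the two cosets meet, which proves the assertion.

A supercuspidal representation of depth less than δ contains some (x′,0). One of depth δ contains some (x′,β) with F[β] a field, because it contains a simple type [BK, Theorem 8.4.1]. Hence, if a supercuspidal representation contains (x,b), all eigenvalues of b are δ-equivalent.

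In general, embed τ in a representation induced from a supercuspidal τ_1⊗…⊗τ_t on a block upper triangular parabolic subgroup. Let f ≠ 0 be a ψ_b-eigenvector. By the Iwasawa decomposition, after translating f and conjugating (x,b) we may assume that x lies in the standard apartment and f(1) ≠ 0.

Then ψ_b is trivial on the intersection of G_{x,δ} with the unipotent radical. So, within its coset, b may be taken block upper triangular, with diagonal blocks b_i. The vector f(1) shows that τ_i contains ψ_{b_i}. Thus d(τ_i) ≤ δ, and the eigenvalues of b_i lie in a single δ-equivalence class. Hence b_i has size at most R. ∎

**Lemma 3.4.** *Let 0 < δ ∈ 𝒟_R and R ≤ N ≤ 2R. There is a monic f ∈ F[X] of degree N whose roots have valuation at least −δ, with at most R roots (counted with multiplicity) in each δ-equivalence class.*

*Proof.* Write δ = a/e in lowest terms. Put

$$Y=\varpi^aX^e,\qquad m=\lfloor R/e\rfloor,\qquad i=\lceil (N-R)/e\rceil,\qquad j=N-ie.$$

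Then 0 ≤ j ≤ R and i ≤ ⌈R/e⌉ ≤ m+1. Up to a scalar, take f as follows.

* If i ≤ m, take X^j(Y−1)^i.
* If i = m+1 and q ≥ 3, take X^j(Y−1)^m(Y−u), where u ∈ 𝔬 is not congruent to 0 or 1.
* If i = m+1 and q = 2, then e does not divide R, so 2e ≤ R. Take X^j(Y−1)^{m−1}(Y²+Y+1).

Each displayed factor has degree at most R in X. At δ-equivalent roots, the residues of Y are conjugate over the residue field of F. So roots of different factors are inequivalent. ∎

## 4. From bounded depth to arbitrary depth

**Proposition 4.1.** *Let R+1 ≤ n ≤ 2R+1 and δ ∈ 𝒟_R. Let Π, Π′ be irreducible generic representations of G = GL_n(F), of depth at most δ and with the same central character. Suppose that*

$$\gamma(s,\Pi\times\tau,\psi)=\gamma(s,\Pi'\times\tau,\psi)\tag{6}$$

*for all supercuspidal τ of GL_r(F) with r ≤ R and d(τ) ≤ δ. Then (6) holds for all irreducible generic τ of GL_r(F) with r ≤ R.*

Let V = Π⊕Π′, and fix non-zero Whittaker functionals on both summands. For v = (v_1,v_2) ∈ V, let D_v = W_{v_1} − W′_{v_2} be the difference of the two Whittaker functions. Then D_{hv}(g) = D_v(gh). Put

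$$\Sigma=\{v\in V: D_v|_P=0\}.$$

Since the central characters agree, Σ is stable under Q.

**Lemma 4.2.** *Let 1 ≤ r < n. Suppose a compact open subgroup C of GL_r(F) acts on v ∈ V by a character θ. Suppose (6) holds for all irreducible generic τ of GL_r(F) containing θ⁻¹. If v ∈ Σ, then D_v vanishes on α_r GL_r(F). For r = n−1 the converse also holds.*

*Proof.* The integral $\widetilde\Psi(s,D_v,W_\tau)$ is unchanged when W_τ is replaced by its projection to the θ⁻¹-eigenspace of C. So it vanishes if τ does not contain θ⁻¹. If τ contains θ⁻¹, then (4) and (6) show that it is a multiple of Ψ(s,D_v,W_τ), which vanishes for v ∈ Σ. Completeness gives the first assertion.

For r = n−1 there is no x-integration in Ψ. Since γ-factors are non-zero, the same argument works with Ψ and $\widetilde\Psi$ exchanged. It shows that D_v vanishes on GL_{n−1}(F), hence on P. ∎

*Proof of Proposition 4.1.*

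**Step 1.** *There is a G_{0+}-stable subspace S ⊂ Σ, fixed pointwise by G_{δ+}, which contains a vector v such that W_{v_1}|_P is non-zero and compactly supported modulo U.*

Let v⁰ be the pair of vectors given by Lemma 3.1. By Lemma 3.2, v⁰ ∈ Σ. If δ = 0, take S = ℂv⁰.

Suppose δ > 0. Put H = GL_{n−1}(F) and H_δ = H∩G_δ. Let

$$f=X^{n-1}+c_1X^{n-2}+\dots+c_{n-1}$$

be as in Lemma 3.4. Let b be its companion matrix, with first row (−c_1,…,−c_{n−1}), entries 1 on the subdiagonal, and zeros elsewhere. Since val c_j ≥ −jδ, the matrix b defines a character ψ_b of H_δ. The subdiagonal entries ensure that ψ_b = ψ on U∩H_δ. Put

$$\mathcal E=\{v\in V^{G_{\delta+}}: hv=\psi_b(h)v\ \text{ for all }h\in H_\delta\},\qquad S=\mathcal E\cap\Sigma .$$

The space ℰ is G_{0+}-stable, because [G_{0+}, G_δ] ⊂ G_{δ+}.

Let τ be an irreducible generic representation of H containing ψ_b⁻¹ = ψ_{−b}. By Lemma 3.3, its supercuspidal support consists of representations for which (6) is assumed. By multiplicativity, (6) holds for τ. So Lemma 4.2 applies with r = n−1. Since α_{n−1}·ᵗP ⊂ Uα_{n−1}H, it gives

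$$S=\{v\in\mathcal E: D_v=0\text{ on }P\}=\{v\in\mathcal E: D_v=0\text{ on }\alpha_{n-1}\,{}^tP\}.$$

The first description shows that S is stable under Q∩G_{0+}. The second shows that it is stable under ᵗP∩G_{0+}. These two groups generate G_{0+}, so S is G_{0+}-stable. (Playing P against ᵗP is the classical device in the GL_n×GL_{n−1} converse theorem [He1].)

Finally, consider

$$v=\int_{H_\delta}\psi_b(h)^{-1}\,hv^0\,dh\ \in S .$$

By Lemma 3.2, W_{v_1}|_P is compactly supported modulo U. Suppose h ∈ H_δ and $W_{v^0_1}(h)\ne0$. Applying the projection P → H to the decomposition in Lemma 3.2, we get h = uk with k ∈ H∩G_{δ+} and u ∈ U∩H_δ. Hence $W_{v^0_1}(h)=\psi(u)=\psi_b(h)$. So the integrand defining W_{v_1}(1) takes only the values 0 and 1, and it equals 1 near the identity. Thus W_{v_1}(1) > 0.

**Step 2.** Let 𝐞_1,…,𝐞_n be the standard row vectors, and put

$$\Omega=\{g\in G:\ \mathbf e_ng^{-1}\in\langle \mathbf e_{n-R},\dots,\mathbf e_n\rangle\}.$$

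This set is left B-invariant and right Q-invariant, and it contains α_r for r ≤ R. *We claim that D_v vanishes on Ω for every v ∈ S.*

Let S′ be the sum of the translates of S under B∩G_0. It is contained in Σ, fixed pointwise by G_{δ+}, and stable under I.

Write g ∈ Ω as g = utwk, with u ∈ U, t ∈ T, w a permutation matrix and k ∈ I. Define r by 𝐞_n w⁻¹ = 𝐞_{n−r}. The (n,n) entry of k⁻¹ is a unit, so 𝐞_n k⁻¹w⁻¹ has non-zero coordinate along 𝐞_{n−r}. Since wk ∈ Ω, we get r ≤ R.

The matrix m = α_r⁻¹tw is monomial and lies in Q. Hence v′ = mkv lies in Σ and is fixed by G_{my,δ+}, where my is a point of the standard apartment. Moreover

$$D_v(g)=\psi(u)\,D_{v'}(\alpha_r).$$

If r = 0, this is zero. If r ≥ 1, then C = GL_r(F)∩G_{my,δ+} is a Moy–Prasad subgroup of GL_r(F) of level δ+. Any irreducible generic τ with a C-fixed vector has depth at most δ, and so does its supercuspidal support. Since r ≤ R, (6) holds for such τ. Lemma 4.2 with θ = 1 gives D_{v′}(α_r) = 0, proving the claim.

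**Step 3.** Since Ω is right P-invariant, D_v vanishes on Ω for every v in the P-span of S. The representation c-Ind_U^P ψ is irreducible [BZ, §5]. So, by Step 1, every Φ ∈ c-Ind_U^P ψ is the common restriction to P of some W ∈ 𝒲(Π,ψ) and W′ ∈ 𝒲(Π′,ψ) that agree on Ω.

Let τ be any irreducible generic representation of GL_r(F), r ≤ R. Since α_r GL_r(F) ⊂ Ω, the functions W and W′ have the same integrals Ψ and the same integrals $\widetilde\Psi$.

Choose W_τ with W_τ(1) = 1. Choose Φ supported on UC, with Φ(uk) = ψ(u), where C is a sufficiently small congruence subgroup of P. Then Ψ(s,W,W_τ) is a positive constant, and (4) gives (6). ∎

## 5. Proof of Theorem B

Theorem B is the case R = ⌊n/2⌋ of the following statement.

**Theorem 5.1.** *Let φ, φ′ be semisimple representations of W_F with the same dimension and determinant. Let R ≥ 1 and δ ∈ 𝒟_R, with d(φ) ≤ δ. Assume that the irreducible constituents of φ of dimension greater than R have total dimension at most 2R+1. If*

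$$\gamma(s,\varphi\otimes\sigma,\psi)=\gamma(s,\varphi'\otimes\sigma,\psi)$$

*for all irreducible σ of dimension at most R and slope at most δ, then φ ≅ φ′.*

*Proof.* Let σ be as in the statement. Summing (3) over the twists σ|·|^j, j ≥ 0, shows that m_φ(σ) = m_{φ′}(σ). Cancel all such constituents from φ and φ′. This preserves the hypotheses.

If nothing remains, we are done. Otherwise φ is now irreducible, of dimension n with R+1 ≤ n ≤ 2R+1. Write φ′ = ρ⊕κ, where ρ has all slopes at most δ and κ has all slopes greater than δ. Every constituent of ρ has dimension greater than R, so ρ is zero or irreducible.

Suppose κ ≠ 0. If ρ = 0 or d(ρ) = δ, take σ trivial. Otherwise take σ irreducible of slope δ, with dimension equal to the denominator of δ. In either case all slopes of φ′⊗σ are at least δ, and some are larger. Thus

$$\operatorname{sw}(\varphi'\otimes\sigma)>n\delta\dim\sigma\ge\operatorname{sw}(\varphi\otimes\sigma),$$

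which contradicts (2).

So φ and φ′ correspond to supercuspidal representations of GL_n(F) of depth at most δ with the same central character. By Proposition 4.1, their γ-factors agree for all generic twists with r ≤ R, hence for all those with r ≤ ⌊n/2⌋. The local converse theorem for GL_n [JL, Ch] shows that they are isomorphic. ∎

## 6. Proof of Theorem A(1)

**Lemma 6.1.** *Let π be an irreducible generic representation of SO_{2l}(F) and τ a supercuspidal representation of GL_r(F), both of depth at most δ. Then*

$$\operatorname{sw}(\varphi_\pi\otimes\varphi_\tau)+2\operatorname{sw}(\wedge^2\varphi_\tau)\le\delta\,\big(2lr+r(r-1)\big).\tag{7}$$

*Proof.* We bound the growth of Shahidi's local coefficient.

Let G = SO_{2(l+r)}(F), defined by the antidiagonal form, with its standard pinning. Use the notation of §3, so that y_i = (l+r−i)δ for 1 ≤ i ≤ l+r. Let 𝒫 = MN be the standard parabolic subgroup with M = GL_r×SO_{2l}. By §2.3 we may assume that σ = τ⊗π has a ψ-Whittaker functional λ_σ ≠ 0.

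Let w be the standard representative of w_G w_M, the product of the longest Weyl elements of G and M. It is a signed permutation matrix exchanging the first r and last r coordinates. It permutes the simple roots of M compatibly with ψ.

For f in $\mathrm{Ind}_{\mathcal P}^G(\tau|\det|^s\otimes\pi)$, consider the intertwining operator and the Jacquet integral

$$A(s)f(g)=\int_Nf(w^{-1}ng)\,dn,\qquad \lambda(f)=\int_N\lambda_\sigma\big(f(w^{-1}n)\big)\psi(n)^{-1}\,dn .$$

The same formula defines λ on the target of A(s). The local coefficient is defined by λ(f) = C(s)λ(A(s)f).

By [Sh, Theorem 3.5], C(s) is the product γ(s,π×τ,ψ)γ(2s,τ,∧²,ψ), up to a constant and conventions on contragredients that do not affect conductors. By [He2], the second factor agrees with its Galois counterpart up to a constant. Let E be the left side of (7). Then (2) gives

$$|C(s)|^{-1}\sim C'q^{sE}\quad(s\to+\infty),\qquad C'>0.\tag{8}$$

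*Supports.* Put N_0 = N∩G_0. Call a vector f in either induced representation *good* if it is fixed by G_{δ+} and U∩G_0 acts on it by ψ. We claim that a good f is supported on 𝒫w⁻¹N_0.

We have G = ⋃ 𝒫w′G_{0+}(U∩G_0), where w′ runs over the Weyl group. If 𝒫w′U is not the open cell, there is a simple root α with w′U_αw′⁻¹ ⊂ N. Choose u ∈ x_α(𝔬) ⊂ G_δ with ψ(u) ≠ 1. For k ∈ G_{0+} we have

$$\psi(u)f(w'k)=f(w'ku)=f(w'uk)=f(w'k),$$

so f(w′k) = 0. Thus f is supported on 𝒫w⁻¹I = 𝒫w⁻¹N_0, as claimed. Consequently

$$\lambda(f)=\operatorname{vol}(N_0)\,\lambda_\sigma\big(f(w^{-1})\big)\quad\text{for good }f.\tag{9}$$

*A good section.* Every simple root of M takes the value δ at w⁻¹y. So Lemma 3.1, applied to M, gives a vector v fixed by M∩w⁻¹G_{δ+}w with λ_σ(v) = 1.

Take the G_{δ+}-invariant section supported on 𝒫w⁻¹G_{δ+} = 𝒫w⁻¹(N∩G_{δ+}) with value v at w⁻¹. Average it against ψ⁻¹ over U∩G_0. The result f_s is good, the vector f_s(w⁻¹) is independent of s, and λ(f_s) = vol(N∩G_{δ+}).

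The vector A(s)f_s is also good. By (9), C(s)⁻¹ is a fixed multiple of λ_σ(A(s)f_s(w⁻¹)). The vector A(s)f_s(w⁻¹) is fixed by a compact open subgroup of M independent of s. So we may replace λ_σ by a smooth functional ṽ and obtain

$$C(s)^{-1}=\text{const}\cdot\int_N\langle f_s(w^{-1}nw^{-1}),\tilde v\rangle\,dn.\tag{10}$$

This integral converges absolutely for s ≥ s_0, say.

*The estimate.* Where the integrand is non-zero, write w⁻¹nw⁻¹ = gw⁻¹n_0 with g ∈ 𝒫 and n_0 ∈ N_0. Let h be the GL_r-component of g. The integrand at s is |det h|^{s−s_0} times the integrand at s_0.

Compare the lower left r×r blocks in

$$g^{-1}w^{-1}n=w^{-1}n_0w .$$

This shows that |det h| is the absolute value of the upper right r×r minor of n_0. Put y_{2(l+r)+1−i} = −y_i. Then val (n_0)_{ij} ≥ y_j − y_i, so

$$|\det h|\le q^{2(y_1+\dots+y_r)}=q^{\delta(2lr+r(r-1))}.$$

By (10), $|C(s)|^{-1}=O\big(q^{s\delta(2lr+r(r-1))}\big)$. Comparison with (8) proves (7). ∎

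*Proof of Theorem A(1).* Suppose d(π) < d(φ_π). Choose δ strictly between them, with denominator a prime r > max(2l,p). Let τ be a supercuspidal representation of GL_r(F) of depth δ.

No slope of φ_π equals δ, since those slopes have denominator at most 2l. Some slope exceeds δ. Hence

$$\operatorname{sw}(\varphi_\pi\otimes\varphi_\tau)>2lr\delta .$$

The ramification group W_F^δ is a normal pro-p subgroup of W_F, and r ≠ p is prime. By Clifford theory, the restriction of φ_τ to W_F^δ is a sum of non-trivial characters forming one W_F-orbit, of size 1 or r.

If the size were 1, then det φ_τ would have the non-integral slope δ, contrary to the Hasse–Arf theorem. So there are r distinct characters η_1,…,η_r. If η_iη_j = 1 for some i ≠ j, then inversion preserves the orbit and has no fixed point on it. This is impossible because r is odd.

Therefore ∧²φ_τ has no W_F^δ-fixed vector, and all its slopes equal δ. So 2 sw(∧²φ_τ) = r(r−1)δ, contradicting (7). ∎

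## 7. Proof of Theorem A(2) and A(3)

For part 2, Theorem 5.1 with R = l gives φ_π ≅ φ_{π′}.

For part 3 we follow the idea of [AS] and examine the possible shapes of φ_π. Theorem 5.1 applies with R = l−1 unless φ_π is irreducible or is a sum of two irreducibles of dimension l. Since π is supercuspidal, the constituents of φ_π are orthogonal, and det φ_π = 1. So the following lemma excludes both cases.

**Lemma 7.1.** *Let p and l > 1 be odd. If ρ is an irreducible orthogonal representation of W_F of dimension l or 2l, then dim ρ = 2l and det ρ ≠ 1.*

*Proof.* The image Γ of ρ is finite, because ρ is irreducible with determinant of finite order. The image of wild inertia is a normal p-subgroup with metacyclic, hence supersolvable, quotient. So Γ has a normal subgroup Γ_1 of odd order and 2-power index. It is non-trivial, since dim ρ is not a power of 2.

The group Γ/Γ_1 permutes the isotypic components of ρ|Γ_1 transitively. Their number is thus a power of 2 dividing dim ρ. A group of odd order has no non-trivial self-dual irreducible representation. So every component is isotropic, and there are at least two.

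Hence there are exactly two, each of dimension l. An orthogonal transformation exchanging them has determinant (−1)^l = −1. ∎

In both parts we now have φ_π ≅ φ_{π′}. So (1) holds for all generic τ.

It remains to compare central characters. Lapid [La] proved that ω_{π_0}(−1) = ε(½,π_0,ψ) for generic representations π_0 of split even special orthogonal groups. For supercuspidal π_0 this equals ε(½,φ_{π_0},ψ), since in the tempered case γ determines ε. Also ε(½,φ⊕φ^∨,ψ) = det φ(−1) for every φ. By (5),

$$\omega_\pi(-1)=\varepsilon(\tfrac12,\varphi_\pi,\psi),$$

and likewise for π′. So π and π′ have the same central character. The theorem of Hazeltine–Liu [HL, Theorem 1.2], recalled in §1, gives π′ ≅ π or π′ ≅ c·π. ∎

## 8. Proof of Theorem C

### Part 1

Let e be the denominator of δ, and let ρ be a unitary supercuspidal representation of GL_e(F) of depth δ. For real t ≥ 0, induce ρ|det|^t⊗1 from the Levi subgroup GL_e×GL_1^{l−e}. Let π_t be the generic subquotient, for a fixed generic character. Then

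$$\varphi_{\pi_t}=\varphi_\rho|\cdot|^t\oplus\varphi_\rho^\vee|\cdot|^{-t}\oplus\mathbf 1^{\oplus 2(l-e)},$$

and d(π_t) = d(φ_{π_t}) = δ. The supercuspidal supports show that different values of t give representations that are not conjugate under O_{2l}(F).

Let τ be supercuspidal with d(τ) ≠ δ. All slopes of φ_ρ⊗φ_τ and of φ_ρ^∨⊗φ_τ equal max(δ,d(τ)) > 0. Their γ-factors are therefore monomials in q^{−s} of the same degree. The shifts by t and −t cancel, so γ(s,π_t×τ,ψ) does not depend on t. ∎

### Part 2

The method of computing ratios of γ-factors is that of [AS, §2].

For a tame extension K/F, put ψ_K = ψ∘tr_{K/F}. We use the following standard formula [BH, §23.8]. Let b ∈ K have val b = −D < 0, and let θ be a character of K^× with θ(1+x) = ψ_K(bx) for val x > D/2. Let ν be a character trivial on all 1+x with val x ≥ D/2. Then

$$\gamma(s,\theta\nu,\psi_K)=\nu(b)^{-1}\gamma(s,\theta,\psi_K).\tag{11}$$

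Let E = F(ϖ_E) with ϖ_E^n = ϖ. Put d = k − 1/n and β = ϖ^{−k}ϖ_E. Choose characters χ and ξ of E^× as follows:

* χ(1+x) = ψ_E(βx) for val x > d/2;
* ξ is non-trivial, but is trivial on ϖ_E, on the roots of unity of order prime to p, and on 1+𝔭_E².

Then ξ is trivial on F^× and on β. Its depth is 1/n, which is less than d/2 because kn ≥ 4.

Put ρ = Ind_{E/F} χ and ρ′ = Ind_{E/F} χξ. All their slopes equal d, which has denominator n, so both are irreducible. Their determinants agree because ξ is trivial on F^×.

Let σ be irreducible of dimension r ≤ n−2 and slope less than k. Its slope is then at most k − 1/r < d. Since p > r, we have σ = Ind_{L/F} η with L/F tame of degree r. Choose α ∈ L with val α ≥ −d(σ) and η(1+x) = ψ_L(αx) for val x > d/2.

Write E⊗_F L = ∏K_i. Then ρ⊗σ is the sum of the representations induced from the characters

$$\theta_i=(\chi\circ N_{K_i/E})(\eta\circ N_{K_i/L}).$$

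Formula (11) applies to θ_i with b = β+α and ν = ξ∘N_{K_i/E}. The Langlands constants cancel in the ratio, and we obtain

$$\frac{\gamma(s,\rho\otimes\sigma,\psi)}{\gamma(s,\rho'\otimes\sigma,\psi)}=\xi\big(N_{E\otimes L/E}(\beta+\alpha)\big)=\xi\Big(\beta^r\big(1+\sum_{j=1}^rc_j\beta^{-j}\big)\Big).\tag{12}$$

Here c_j ∈ F is the j-th elementary symmetric function of the conjugates of α. Its valuation is greater than −jk, hence at least 1 − jk. Therefore

$$\operatorname{val}(c_j\beta^{-j})\ge1-j/n\ge2/n,$$

and the ratio (12) equals 1.

To see that ρ ≇ ρ′, twist instead by a character η of F^× with η(1+x) = ψ(uϖ^{−k}x) for val x > k/2, where u ∈ 𝔬^×. By (11) with D = k, the ratio is

$$\xi(\beta+u\varpi^{-k})=\xi(1+u^{-1}\varpi_E),$$

which differs from 1 for suitable u. The supercuspidal representations corresponding to ρ and ρ′ prove part 2. ∎

### Part 3

Take n = 2l−2 in part 2, so that l ≤ n−2. Put E_0 = F(ϖ_E²). Since tr_{E/E_0} β = 0, we can choose χ trivial on E_0^×. The character ξ is also trivial on E_0^×.

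The representations induced from χ and χξ to W_{E_0} are then orthogonal, and hence so are ρ and ρ′. Let κ be their common determinant, and put

$$\varphi=\rho\oplus\kappa\oplus\mathbf 1,\qquad\varphi'=\rho'\oplus\kappa\oplus\mathbf 1 .$$

By local descent [JS, JaL], a sum of distinct irreducible orthogonal representations, of total dimension 2m and determinant 1, is the parameter of a generic supercuspidal representation of split SO_{2m}(F).

If κ ≠ 1, apply this to φ and φ′. If κ = 1, apply it to ρ and ρ′, induce from GL_1×SO_{2l−2} with the trivial character of GL_1, and take generic subquotients. By §2.3 we may arrange a common generic character.

We obtain π, π′ with the non-isomorphic parameters φ, φ′. Since c preserves the lift, π′ ≇ π, c·π. By part 2, (1) holds for all supercuspidal τ with r ≤ l and d(τ) < k. ∎
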